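\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\nc}{\newcommand}
\nc{\bA}{\mathbb A} \nc{\bC}{\mathbb C} \nc{\bR}{\mathbb R} \nc{\bZ}{\mathbb Z}
\nc{\ba}{\mathbf a} \nc{\bc}{\mathbf c} \nc{\bD}{\mathbf D}
\nc{\cD}{\mathcal D} \nc{\cF}{\mathcal F} \nc{\cK}{\mathcal K} \nc{\cL}{\mathcal L}
\nc{\cO}{\mathcal O} \nc{\cP}{\mathcal P}
\nc{\g}{\mathfrak g} \nc{\h}{\mathfrak h} \nc{\fn}{\mathfrak n} \nc{\fI}{\mathfrak I}
\nc{\al}{\alpha} \nc{\la}{\lambda} \nc{\La}{\Lambda} \nc{\om}{\omega}
\nc{\T}{\otimes} \nc{\ov}{\overline}
\nc{\gr}{\operatorname{gr}} \nc{\ch}{\operatorname{ch}} \nc{\Gr}{\mathrm{Gr}}

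\begin{document}

\title[Feigin--Loktev fusion product via a rank condition]
{Feigin--Loktev fusion product via a rank condition, Demazure modules, and cluster relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dumanski's geometric realization of the Feigin--Loktev fusion product. Independence of the parameters and associativity follow together from the fact that one rank condition is closed. The proof covers all bracketings and needs no loop rotation. We also give direct proofs of the two principal applications. The fusion product of Demazure modules of different levels is computed without Beilinson--Drinfeld Grassmannians, and the cluster exact sequences in the coherent Satake category are constructed without Q-systems.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Fix a complex semisimple Lie algebra $\g$. To graded cyclic finite-dimensional $\g[t]$-modules $M_1,\dots,M_k$ and distinct numbers $c_1,\dots,c_k$, Feigin and Loktev \cite{FeLo} attached a new graded cyclic module $M_1\ast\dots\ast M_k$, the fusion product. They conjectured that it is independent of the $c_i$ and associative. The conjecture is open in general; see \cite{KhM} for a recent discussion. Most of the known cases concern affine Demazure modules (\cite{CL}, \cite{FoLi2}, \cite{Nao3}, \cite{CV}, \cite{Ven}, \cite{CSVW}, \cite{Rav}, \cite{VV}).

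\subsection{}
The main theorem of \cite{Dum} establishes the conjecture for modules that come from a flat family of sheaves. We prove it in a slightly stronger form.

\begin{thma}
(See Theorem \ref{main} for the precise statement.) Let $\cF$ be an equivariant coherent sheaf on a proper $\bA^k$-scheme $X$, flat over $\bA^k$ and without higher cohomology on the fibers. Suppose that $H^0(X|_\bc,\cF|_\bc)^*$ is $M_1(c_1)\T\dots\T M_k(c_k)$ when the $c_i$ are distinct, and is a highest weight module $M$ when $\bc=0$. Then the fusion product of $M_1,\dots,M_k$, with any bracketing and any parameters, is isomorphic to $M$.
\end{thma}

The proof in \cite{Dum} grades the global sections of $\cF$ by loop rotation, applies the graded Nakayama lemma, and compares relations, as in \cite[Proposition 2.11]{DF}. Associativity is a separate step, quoted from the theory of global modules \cite[Proposition A.1(b)]{DFF}.

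We replace all these steps by one remark. Two $d$-dimensional modules with cyclic vectors $v,v'$ are isomorphic as soon as $(v,v')$ generates a submodule of dimension at most $d$ in their direct sum. This condition is closed in families, and it makes sense for non-cyclic modules too. Hence it persists while the points $c_i$ collide, in any order. That each collision produces a fusion product is the standard Rees construction.

The main application in \cite{Dum} is the following statement, conjectured in \cite{Rav}.

\begin{thmb}
(See Corollary \ref{demazure} for the precise statement.) For levels $\ell_1\ge\dots\ge\ell_k\ge\ell\ge0$, dominant coweights $\la_j$ and a dominant weight $\mu$, the product
\[
D(\ell_1,\ell_1\la_1)\ast\dots\ast D(\ell_k,\ell_k\la_k)\ast D(\ell,\mu),
\]
with any bracketing and any parameters, is an explicit generalized Demazure module.
\end{thmb}

Deducing this from Theorem A requires global convolution diagrams, their flatness, and a Borel--Weil theorem for their special fibers. Our proof uses none of these. We write each factor as a cyclic product of modules of levels $\ell_1-\ell_2,\dots,\ell_k-\ell,\ell$, and fuse the pieces of each level separately. This gives a surjection onto the expected answer, and the dimensions agree. Two results on Demazure modules are quoted, and neither involves fusion. One is their presentation by generators and relations. The other is the character formula of \cite{LLM}, whose geometric counterpart is also an input of \cite{Dum}. For $\mathfrak{sl}_2$, embeddings of fusion products into tensor products of modules of smaller level were used by B.~Feigin and E.~Feigin \cite{FF}.

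\subsection{}
The second application concerns perverse coherent sheaves on the affine Grassmannian.

\begin{thmc}
(\cite[Theorem D]{Dum}; see Theorem \ref{triples} for the precise statement.) In simply-laced types, the mutation relations at the initial seed proposed in \cite{CW} are realized by short exact sequences of perverse coherent sheaves.
\end{thmc}

In \cite{Dum} these sequences are assembled from Theorem B and the Q-systems of \cite{CV}, which in general rest on quantum loop groups. We obtain them by pushing forward the ideal sheaf of one divisor. The idea of using a divisor goes back to the proof of Cautis and Williams for $GL_n$ \cite[Proposition 2.17]{CW}. We identify it by a weight computation instead of lattices.

\subsection{}
Section 1 contains the definitions, two lemmas on families of modules, and a dimension formula. Theorems A and B are proved in Section 2, and Theorem C in Section 3. The three proofs are independent. For Theorem A it suffices to read Subsections \ref{fusion}--\ref{BD} and Theorem \ref{main}.

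\section{Generalities}

\subsection{Notations}
Write $\g=\fn^-\oplus\h\oplus\fn^+$, and let $T\subset G^{sc}$ be the corresponding maximal torus and simply-connected group. The algebra $U=U(\g[t])$ is graded by the degree in $t$. All $\g[t]$-modules below, apart from integrable modules over the affine algebra, are finite-dimensional.

The invariant form is normalized so that long roots have square length 2. We use it to regard coweights as weights (this is the map $\iota$ of \cite{Dum}). For a coweight $\la$ and a root $\al$ we then have $\langle\la,\al^\vee\rangle=d_\al\langle\al,\la\rangle$, where $d_\al=2/(\al,\al)$. As usual, $w_0$ is the longest element of the Weyl group $W$, and $\rho$ is the half sum of the positive roots. We put $n_+=\max(n,0)$.

\subsection{Feigin--Loktev fusion product}\label{fusion}
A \emph{pointed} module is a $\g[t]$-module $V$ with a marked line $\bC v$. It is \emph{cyclic} if $Uv=V$. Morphisms of pointed modules must send the marked line onto the marked line, and a tensor product is pointed by the product of the marked lines. In a graded cyclic module we place $v$ in degree zero, so a morphism between such modules automatically preserves degrees.

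A \emph{highest weight module} is a module generated by a one-dimensional $\h$-weight space whose weight is greater than all the other weights. We always mark this weight space.

For $c\in\bC$, the module $V(c)$ is the pullback of $V$ under $xt^r\mapsto x(t+c)^r$. If $M_1,\dots,M_k$ are graded cyclic and $c_1,\dots,c_k$ are distinct, then $V=M_1(c_1)\T\dots\T M_k(c_k)$ is cyclic \cite[Proposition 1.4]{FeLo}. Filter it by $F_nV=U_{\le n}v$. The \emph{fusion product} with parameters $c_i$ is the graded cyclic module $M_1\ast\dots\ast M_k=\gr V$.

To form an \emph{iterated fusion product}, start with the list $M_1,\dots,M_k$. Replace some of its members by their fusion product with arbitrary distinct parameters, and repeat until one module remains.

\subsection{Families of modules}
A \emph{family} over $\bA^n$ is a vector bundle with an $\cO_{\bA^n}$-linear action of $\g[t]$ and a marked line subbundle. Its fibers are pointed modules.

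For pointed modules $(V,\bC v)$ and $(V',\bC v')$ of the same dimension $d$, write $V\sim V'$ if the submodule $U\cdot(v,v')$ of $V\oplus V'$ has dimension at most $d$. This condition is unchanged if $v$ or $v'$ is rescaled, and it depends only on the isomorphism classes of the two pointed modules.

\begin{lem}\label{rank}
\textup{(a)} If $V\simeq V'$, then $V\sim V'$. The converse holds if $V$ and $V'$ are cyclic.

\textup{(b)} If two families over $\bA^1$ satisfy $V_s\sim V'_s$ for all but finitely many $s$, then $V_0\sim V'_0$.
\end{lem}

\begin{proof}
(a) The graph of an isomorphism taking $v$ to $v'$ is a $d$-dimensional submodule containing $(v,v')$. Conversely, if both modules are cyclic, then $U\cdot(v,v')$ projects onto $V$ and onto $V'$. If its dimension is at most $d$, both projections are isomorphisms.

(b) Trivialize the bundles and the marked subbundles. The condition says that $u_0(v,v')\wedge\dots\wedge u_d(v,v')=0$ for all $u_0,\dots,u_d\in U$. These are polynomial equations in $s$.
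\end{proof}

The next lemma is the Rees construction.

\begin{lem}\label{rees}
Let $N_1,\dots,N_m$ be graded cyclic and let $a_1,\dots,a_m$ be distinct. There is a family $R$ over $\bA^1$ such that $R_s\simeq N_1(sa_1)\T\dots\T N_m(sa_m)$ for $s\ne0$, and $R_0$ is the fusion product with parameters $a_j$.
\end{lem}

\begin{proof}
Grade the vector space $V=\bigotimes_jN_j(a_j)$ by splitting the filtration $F$. Then $xt^r$ acts as $\sum_{n\ge0}A_n$, where $A_n$ has degree $r-n$ and $A_0$ is the action on $\gr V$. Let $R_s$ be the space $V$ with $xt^r$ acting as $\sum_ns^nA_n$. For $s\neq0$ this operator equals $s^{-\deg}\circ x(st)^r\circ s^{\deg}$, so $R_s$ is isomorphic to the pullback of $V$ under $t\mapsto st$. In that pullback $xt^r$ acts on $N_j$ as $x(st+sa_j)^r$. Since $N_j$ is graded, conjugation by $s^{-\deg}$ on $N_j$ turns this into $x(t+sa_j)^r$.
\end{proof}

\subsection{Beilinson--Drinfeld current group scheme}\label{BD}
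This is the group scheme $G^{sc}_{\bA^k}(\cO)$ over $\bA^k$ with fibers $\varprojlim_nG^{sc}\bigl(\bC[t]/\prod_i(t-c_i)^n\bigr)$; see \cite[Section 3.1]{Zhu}. It contains the constant group $G^{sc}$. Its Lie algebra is $\varprojlim_n\g\T\bigl(\bC[z_1,\dots,z_k,t]/\prod_i(t-z_i)^n\bigr)$, which contains $\g[t]$. So if this group scheme acts linearly on a vector bundle over $\bA^k$, then $T$ and $\g[t]$ act on that bundle $\cO_{\bA^k}$-linearly.

\subsection{Affine Demazure modules}
Whenever Demazure modules occur, we take $\g$ simple. This loses nothing: for semisimple $\g$ they are outer tensor products over the simple ideals, and all our operations are performed factor by factor.

Affine weights are taken modulo the imaginary root $\delta$, and $\La_0$ is the vacuum weight. Let $\widehat W$ be the extended affine Weyl group, with length function $l$. The translation by a coweight $\la$ acts by $\tau_\la(\ell\La_0+\mu)=\ell\La_0+\mu+\ell\la$. Let $\fI=\h\oplus\fn^+\oplus t\g[t]$. Given extremal vectors $v_{\xi_j}$ of weights $\xi_j$ in irreducible integrable highest weight modules over $\widehat\g$, the \emph{generalized Demazure module} is
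\[
\bD(\xi_1,\dots,\xi_p)=U(\fI)(v_{\xi_1}\T\dots\T v_{\xi_p}).
\]
For $\ell\ge1$ and dominant $\mu$, put $D(\ell,\mu)=\bD(\ell\La_0+w_0\mu)$. It is a graded highest weight $\g[t]$-module of highest weight $\mu$. At level zero there is only $D(0,0)=\bC$, so $\ell=0$ will always entail $\mu=0$.

The \emph{cyclic product} of pointed modules is $V\odot V'=U(v\T v')\subset V\T V'$. We have
\begin{gather}
\bD(m_1\La_0+w_0\mu_1,\dots,m_p\La_0+w_0\mu_p)=D(m_1,\mu_1)\odot\dots\odot D(m_p,\mu_p),\label{odot}\\
D(m,m\la)\odot D(m',m'\la)\simeq D(m+m',(m+m')\la)\label{cartan}
\end{gather}
for dominant weights $\mu_j$ and a dominant coweight $\la$. Indeed, $\fn^-$ kills the generator of the left side of \eqref{odot}, so that side is a $\g[t]$-module. A lift of $w_0$ carries this generator to the product of the marked vectors. Formula \eqref{cartan} comes from the embedding $V((m+m')\La)\subset V(m\La)\T V(m'\La)$ of irreducible $\widehat\g$-modules, with $\La$ of level one, which sends extremal vectors to products of extremal vectors.

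Here are the two results that we quote.

\smallskip
\noindent\emph{Presentation} (\cite[Corollary 1]{FoLi2}, \cite[Proposition 3.6]{Nao1}, after Mathieu). For $\ell\ge1$, the $\g[t]$-module $D(\ell,\mu)$ is defined by a generator $v$ and the relations
\begin{equation}\label{relations}
\fn^+[t]v=0,\qquad (ht^s)v=\delta_{s,0}\,\mu(h)v,\qquad (f_\al t^s)^{(\langle\mu,\al^\vee\rangle-d_\al\ell s)_++1}v=0,
\end{equation}
where $h\in\h$, $s\ge0$, $\al$ is a positive root, and $f_\al$ spans $\g_{-\al}$.

\smallskip
\noindent\emph{Character formula} (\cite[Theorem 5]{LLM}, in the form of \cite[Proposition 2.7, Corollary 2.8]{Nao2}). Put $\cD_i\phi=(\phi-e^{-\al_i}s_i\phi)/(1-e^{-\al_i})$. For a reduced expression $w=s_{i_1}\cdots s_{i_n}\sigma$ with $l(\sigma)=0$, put $\cD_w=\cD_{i_1}\cdots\cD_{i_n}\sigma$. If $\La^1,\dots,\La^p$ are dominant integral and $w_1,\dots,w_p\in\widehat W$ satisfy $l(w_1\cdots w_p)=\sum l(w_j)$, then
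\begin{equation}\label{character}
\ch\bD(w_1\La^1,w_1w_2\La^2,\dots,w_1\cdots w_p\La^p)=\cD_{w_1}\bigl(e^{\La^1}\cD_{w_2}\bigl(e^{\La^2}\cdots\cD_{w_p}e^{\La^p}\bigr)\bigr).
\end{equation}

\subsection{A dimension formula}
Fix integers $\ell_1\ge\dots\ge\ell_k\ge\ell_{k+1}=\ell\ge0$, and put $m_j=\ell_j-\ell_{j+1}$. A \emph{datum} is a tuple $\ba=(\la_1,\dots,\la_k;\mu)$ of $k$ dominant coweights and one dominant weight. Data are added componentwise. With $\nu_j=\la_1+\dots+\la_j$, set
\begin{gather*}
D_j(\ba)=D(m_j,m_j\nu_j)\quad(1\le j\le k),\qquad D_{k+1}(\ba)=D(\ell,\ell\nu_k+\mu),\\
\bD[\ba]=D_1(\ba)\odot\dots\odot D_{k+1}(\ba).
\end{gather*}
The following computation uses the method of Fourier and Littelmann \cite{FoLi1}. For the additivity of lengths, compare \cite[Proposition 2.8]{CSVW} and \cite{VV}.

\begin{prop}\label{dimension}
One has $\dim\bD[\ba]=\dim D(\ell,\mu)\cdot\prod_{j=1}^k\dim D(\ell_j,\ell_j\la_j)$.
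\end{prop}

\begin{proof}
Let $A=\{x\in\h_\bR: 0<\langle\al,x\rangle<1\text{ for all }\al>0\}$ be the fundamental alcove. If $\ell>0$, choose an alcove $wA$ that lies in the antidominant chamber and has $w_0\mu/\ell$ in its closure. Then $\La=w^{-1}(\ell\La_0+w_0\mu)$ is dominant. If $\ell=0$, take $w=w_0$ and $\La=0$. Put $\tau_j=\tau_{w_0\la_j}$.

The length of $u\in\widehat W$ is $\sum_{\al>0}|n_\al(u)|$, where $n_\al(u)=\lfloor\langle\al,x\rangle\rfloor$ for $x\in uA$. We have $n_\al(\tau_1\cdots\tau_kw)=\sum_jn_\al(\tau_j)+n_\al(w)$, and all these terms are nonpositive. So the lengths add, and \eqref{odot} and \eqref{character} give
\[
\ch\bD[\ba]=\cD_{\tau_1}\bigl(e^{m_1\La_0}\cdots\cD_{\tau_k}\bigl(e^{m_k\La_0}\cD_we^\La\bigr)\bigr).
\]
By \eqref{character} with $p=1$, we have $\cD_we^\La=e^{\ell\La_0}\chi$ and $\cD_{\tau_j}e^{\ell_j\La_0}=e^{\ell_j\La_0}\chi_j$, where $\chi$ and $\chi_j$ are the $\g$-characters of $D(\ell,\mu)$ and $D(\ell_j,\ell_j\la_j)$. A $\g$-character is $W$-invariant and of level zero. Hence it is $\widehat W$-invariant and can be pulled out of any Demazure operator. Working from the inside out, we get $\ch\bD[\ba]=e^{\ell_1\La_0}\chi_1\cdots\chi_k\chi$.
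\end{proof}

\section{Main results}

Let $M_1,\dots,M_k$ be graded highest weight modules.

\begin{thm}\label{main}
Let $f\colon X\to\bA^k$ be proper, let $G^{sc}_{\bA^k}(\cO)$ act on $X$ over $\bA^k$, and let $\cF$ be an equivariant coherent sheaf on $X$, flat over $\bA^k$. Assume that:
\begin{enumerate}
\item[(i)] $H^0(X|_\bc,\cF|_\bc)^*\simeq M_1(c_1)\T\dots\T M_k(c_k)$ as $\g[t]$-modules whenever the coordinates of $\bc$ are distinct;
\item[(ii)] $M=H^0(X|_0,\cF|_0)^*$ is a highest weight $\g[t]$-module;
\item[(iii)] $H^{>0}(X|_\bc,\cF|_\bc)=0$ for every $\bc\in\bA^k$.
\end{enumerate}
Then every iterated fusion product of $M_1,\dots,M_k$ is isomorphic to $M$. In particular, for all $m$ and all choices of parameters,
\[
M_1\ast\dots\ast M_k\simeq M\simeq(M_1\ast\dots\ast M_m)\ast M_{m+1}\ast\dots\ast M_k.
\]
\end{thm}

\begin{proof}
By (iii) and cohomology and base change \cite[\S5]{Mum}, $E=(f_*\cF)^\vee$ is a vector bundle with fibers $H^0(X|_\bc,\cF|_\bc)^*$. It carries actions of $\g[t]$ and $T$ (Subsection \ref{BD}), so it is a direct sum of weight subbundles. By (ii) the subbundle of highest weight has rank one, and we mark it. Now $E$ is a family, the isomorphisms in (i) respect the marked lines, and $E_0=M$ is cyclic.

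Consider any stage in the formation of an iterated fusion product. The current list is $N_1,\dots,N_r$, and each $M_i$ has gone into exactly one $N_j$. Write $E[b_1,\dots,b_r]$ for the fiber of $E$ at the point whose $i$-th coordinate is $b_j$ when $M_i$ has gone into $N_j$. We claim that at every stage
\begin{equation}\label{claim}
N_1(b_1)\T\dots\T N_r(b_r)\sim E[b_1,\dots,b_r]\quad\text{for all distinct }b_1,\dots,b_r.
\end{equation}

At the start this is (i). Suppose it holds at some stage. After renumbering, the next step fuses $N_1,\dots,N_m$ with parameters $a_1,\dots,a_m$. Let $R$ be the family of Lemma \ref{rees}, and fix distinct $b,b_{m+1},\dots,b_r$. For all but finitely many $s$, \eqref{claim} gives
\[
R_s(b)\T N_{m+1}(b_{m+1})\T\dots\T N_r(b_r)\sim E[b+sa_1,\dots,b+sa_m,b_{m+1},\dots,b_r].
\]
Both sides are families over the $s$-line. By Lemma \ref{rank}(b) the relation holds at $s=0$, and this is \eqref{claim} for the next stage.

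At the last stage the list consists of one module $N$, and \eqref{claim} with $b_1=0$ reads $N\sim M$. Both modules are cyclic, so $N\simeq M$ by Lemma \ref{rank}(a).
\end{proof}

\begin{rem}
In \cite[Theorem 2.1]{Dum}, $X$ and $\cF$ are also equivariant under loop rotation. Then $M$ is graded and its marked line is homogeneous. Once that line is placed in degree zero, the isomorphisms above are graded.
\end{rem}

We turn to Theorem B. The case of equal levels is known (\cite{FoLi2}, \cite{Ven}, \cite{CSVW}, \cite{VV}). We include a proof, which follows the strategy of those papers.

\begin{prop}\label{equal}
Let $\mu_1,\dots,\mu_r$ be dominant weights with sum $\mu$. Suppose that each of $\mu_1,\dots,\mu_{r-1}$ is $\ell$ times a coweight. Then $D(\ell,\mu_1)\ast\dots\ast D(\ell,\mu_r)\simeq D(\ell,\mu)$ for any parameters $c_1,\dots,c_r$.
\end{prop}

\begin{proof}
We may assume $\ell\ge1$. The dimensions agree by Proposition \ref{dimension} with all levels equal. So it suffices to check \eqref{relations} for the generator of the fusion product. Let $v=v_1\T\dots\T v_r$ be the marked vector of $\bigotimes_iD(\ell,\mu_i)(c_i)$. It has weight $\mu$, is killed by $\fn^+[t]$, and is an eigenvector of $\h[t]$. This gives the first two relations in the associated graded module.

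Fix $\al$ and $s$. Put $a_i=\langle\mu_i,\al^\vee\rangle$ and $b=d_\al\ell$, so that $b$ divides $a_i$ for $i<r$. Write $s=s_1+\dots+s_r$ with $s_i\ge0$, choosing $s_1,\dots,s_{r-1}$ in turn as large as possible subject to $s_i\le a_i/b$. Then either $s_r=0$, or $a_i=bs_i$ for all $i<r$. In both cases the numbers $n_i=(a_i-bs_i)_+$ add up to $n=(\langle\mu,\al^\vee\rangle-bs)_+$.

Let $p=\prod_i(t-c_i)^{s_i}$. On the $i$-th factor, $f_\al\T p$ acts as $f_\al\T t^{s_i}q$ for a polynomial $q$ with $q(0)\ne0$. Modulo a high power of $t$, which acts by zero, we have $q=q(0)e^{-2g}$ with $g\in t\bC[t]$. The unipotent operator $\exp(\al^\vee\T g)$ on $D(\ell,\mu_i)$ fixes $v_i$ and conjugates $f_\al\T t^{s_i}$ into $f_\al\T t^{s_i}e^{-2g}$. So \eqref{relations} gives $(f_\al\T t^{s_i}q)^{n_i+1}v_i=0$. By the multinomial formula, $(f_\al\T p)^{n+1}v=0$. The top degree part of $(f_\al\T p)^{n+1}$ is $(f_\al t^s)^{n+1}$, which gives the third relation.
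\end{proof}

\begin{thm}\label{additive}
Let $\ba_1,\dots,\ba_r$ be data, at most one of which has a nonzero last entry, and let $\ba$ be their sum. Then $\bD[\ba_1]\ast\dots\ast\bD[\ba_r]\simeq\bD[\ba]$ for any parameters $c_1,\dots,c_r$.
\end{thm}

\begin{proof}
Put $V=\bigotimes_i\bD[\ba_i](c_i)$ and $V_j=\bigotimes_iD_j(\ba_i)(c_i)$. Reordering the tensor factors gives an embedding of pointed modules $V\subset V_1\T\dots\T V_{k+1}$. The comultiplication of $U$ preserves degree, so $F_nV$ lies in the sum of the subspaces $F_{n_1}V_1\T\dots\T F_{n_{k+1}}V_{k+1}$ with $\sum n_j=n$. Passing to associated graded modules and using Proposition \ref{equal}, we get a morphism of pointed modules
\[
\gr V\longrightarrow\gr V_1\T\dots\T\gr V_{k+1}\simeq D_1(\ba)\T\dots\T D_{k+1}(\ba).
\]
Since $\gr V$ is cyclic, the image is $\bD[\ba]$. By Proposition \ref{equal}, each factor in the formula of Proposition \ref{dimension} for $\ba$ is the product of the corresponding factors for the $\ba_i$. Hence $\dim\bD[\ba]=\dim V$, and the morphism is injective.
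\end{proof}

\begin{cor}\label{demazure}
Every iterated fusion product of $D(\ell_1,\ell_1\la_1),\dots,D(\ell_k,\ell_k\la_k),D(\ell,\mu)$ is isomorphic to
\[
\bD\bigl(\tau_{w_0\nu_1}(\ell_1-\ell_2)\La_0,\ \dots,\ \tau_{w_0\nu_k}(\ell_k-\ell)\La_0,\ \ell\La_0+\ell w_0\nu_k+w_0\mu\bigr),
\]
where $\nu_j=\la_1+\dots+\la_j$.
\end{cor}

\begin{proof}
Let $\ba=(\la_1,\dots,\la_k;\mu)$. For $1\le j\le k+1$, let $\ba_j$ have the same $j$-th entry as $\ba$ and zeros elsewhere. Then $\bD[\ba_{k+1}]=D(\ell,\mu)$. For $j\le k$, \eqref{cartan} gives $\bD[\ba_j]\simeq D(\ell_j,\ell_j\la_j)$, because $m_j+\dots+m_k+\ell=\ell_j$. By Theorem \ref{additive}, each fusion adds the data. So the final result is $\bD[\ba]$, which is the displayed module by \eqref{odot}.
\end{proof}

\section{Coherent Satake category}

In this section $\g$ is simply-laced. Only one simple ideal will be involved, so we take $\g$ simple, with Coxeter number $h$.

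\subsection{Convolution of line bundles}
We recall some standard geometry; see \cite{Zhu}, \cite{CW}. Let $\cO=\bC[[t]]$ and $\cK=\bC((t))$, let $G$ be the adjoint group, and let $\Gr=G(\cK)/G(\cO)$. All sheaves are $G^{sc}(\cO)$-equivariant.

For a dominant coweight $\la$, the orbit $\Gr^\la$ of $t^\la$ has dimension $\langle2\rho,\la\rangle$ and is an affine bundle over the partial flag variety $Gt^\la$. An equivariant line bundle on $\Gr^\la$ is determined by its $T$-weight at $t^\la$. For the ample determinant bundle $\cL$ this weight is $\la$. The closure $\ov\Gr^\la$ is the union of the $\Gr^\nu$ with $\nu\le\la$, and its boundary has codimension at least two. It is normal and Cohen--Macaulay, with rational singularities \cite[Theorem 8.2.2]{Kum}. The tangent weights at $t^\la$ add up to $\sum_{\al>0}\langle\al,\la\rangle\al=h\la$. So the canonical sheaf of $\Gr^\la$ is $\cL^{-h}$, and by normality the same holds for $\ov\Gr^\la$.

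The convolution variety is
\[
Y=\ov\Gr^\la\,\widetilde\times\,\ov\Gr^\nu=\{(gG(\cO),gx): gG(\cO)\in\ov\Gr^\la,\ x\in\ov\Gr^\nu\}\subset\Gr\times\Gr.
\]
Its first projection $\pi$ is a locally trivial fibration over $\ov\Gr^\la$ with fiber $\ov\Gr^\nu$. Its second projection $\theta$ is birational onto $\ov\Gr^{\la+\nu}$. The twisted product of $\cL^a$ and $\cL^b$ is $\cL^{(a,b)}=\pi^*\cL^{a-b}\T\theta^*\cL^b$. Thus $Y$ is normal with rational singularities, and its canonical sheaf is $K_Y=\cL^{(-h,-h)}=\theta^*\cL^{-h}$.

As in \cite{Dum}, we consider the perverse coherent sheaves $\cP_{\la,\ell}=\cL^\ell|_{\ov\Gr^\la}[\langle\rho,\la\rangle]$ and $\cP_{i,\ell}=\cP_{\om_i^\vee,\ell}$. Their convolution is
\[
\cP_{\la,a}\star\cP_{\nu,b}=R\theta_*\cL^{(a,b)}[\langle\rho,\la+\nu\rangle].
\]
Since the singularities are rational, $R\theta_*\cO_Y=\cO_{\ov\Gr^{\la+\nu}}$. Therefore
\begin{equation}\label{same}
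\cP_{\la,\ell}\star\cP_{\nu,\ell}\simeq\cP_{\la+\nu,\ell}.
\end{equation}

\subsection{Cluster relations}
Fix a vertex $i$ of the Dynkin diagram. Put $\om=\om_i^\vee$ and $\gamma=2\om-\al_i^\vee$. Then $\gamma$ is the sum of the $\om_j^\vee$ over the neighbours $j$ of $i$. By \eqref{same}, the convolution of the corresponding $\cP_{j,\ell}$, in any order, is $\cP^\star_{i,\ell}:=\cP_{\gamma,\ell}$. From now on $Y=\ov\Gr^\om\,\widetilde\times\,\ov\Gr^\om$.

\begin{lem}\label{ideal}
The complex $R\theta_*\cL^{(1,-1)}$ is isomorphic to the ideal sheaf of $\ov\Gr^\gamma$ in $\ov\Gr^{2\om}$.
\end{lem}

\begin{proof}
The open set $Y^\circ=\theta^{-1}(\Gr^{2\om})\simeq\Gr^{2\om}$ is the orbit of $(t^\om,t^{2\om})$. The weight of $\cL^{(-1,1)}$ at this point is $-2\om+2\om=0$. So $\cL^{(-1,1)}$ has an invariant nowhere vanishing section $\sigma$ over $Y^\circ$. Let $\Delta$ be the divisor of $\sigma$ on $Y$. We first show that $\Delta$ is effective and reduced.

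The set $\pi^{-1}(\Gr^\om)$ is a homogeneous bundle over $\Gr^\om$, and its complement has codimension at least two. So the multiplicities of $\Delta$ can be read off in the fiber over $t^\om$. Identify this fiber with $\ov\Gr^\om$ by $x\mapsto(t^\om,t^\om x)$. Then $\sigma$ restricts to a rational section of $\cL$. Let $N\subset G$ be the subgroup with Lie algebra $\fn^+$. The open cell $N(\cO)t^\om$ lies in $Y^\circ$, since $t^\om N(\cO)t^{-\om}\subset N(\cO)$. The complement of this cell contains only one prime divisor $S$: the closure of the preimage of the unique Schubert divisor of $Gt^\om$. Thus $\Delta$ restricts to $nS$ for some integer $n$. As $\g$ is simply-laced, $\om$ is a fundamental weight, so $\cL|_{Gt^\om}$ is the ample generator of the Picard group of $Gt^\om$. This forces $n=1$. Since $Y$ is normal, $\cL^{(1,-1)}$ is the ideal sheaf of the reduced divisor $\Delta$.

The set $\theta(\Delta)$ is closed and invariant, and it misses $\Gr^{2\om}$. It contains $t^{\om+s_i\om}=t^\gamma$, because $t^{s_i\om}\in S$. If $\nu=2\om-\beta<2\om$ is dominant, then $(\beta,2\om)=(\beta,\beta)+(\beta,\nu)>0$. So $\al_i^\vee$ occurs in $\beta$, that is, $\nu\le\gamma$. Hence $\theta(\Delta)=\ov\Gr^\gamma$. As $\theta_*\cO_Y=\cO_{\ov\Gr^{2\om}}$, the sheaf $\theta_*\cL^{(1,-1)}$ consists of the functions vanishing on $\ov\Gr^\gamma$.

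For the higher direct images we use the Kawamata--Viehweg theorem \cite[Corollary 2.68]{KoM}: if $\psi$ is a birational morphism of projective varieties with smooth source $Z$, and $L$ is a nef line bundle on $Z$, then $R^{>0}\psi_*(K_Z\T L)=0$. Take a projective resolution $\phi\colon Z\to Y$, and put $\psi=\theta\phi$ and $L=\phi^*\pi^*\cL^2$. Since $Y$ has rational singularities, $R\phi_*K_Z=K_Y$, so $R^{>0}\theta_*(K_Y\T\pi^*\cL^2)=0$. Finally, $\cL^{(1,-1)}=K_Y\T\pi^*\cL^2\T\theta^*\cL^{h-1}$, and the projection formula gives $R^{>0}\theta_*\cL^{(1,-1)}=0$.
\end{proof}

\begin{thm}\label{triples}
For every vertex $i$ and every $\ell\in\bZ$, the category of equivariant perverse coherent sheaves on $\Gr$ contains exact sequences
\begin{gather*}
0\to\cP^\star_{i,\ell}\to\cP_{i,\ell+1}\star\cP_{i,\ell-1}\to\cP_{i,\ell}\star\cP_{i,\ell}\to0,\\
0\to\cP_{i,\ell}\star\cP_{i,\ell}\to\cP_{i,\ell-1}\star\cP_{i,\ell+1}\to\cP^\star_{i,\ell}\to0.
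\end{gather*}
\end{thm}

\begin{proof}
Lemma \ref{ideal} gives a distinguished triangle
\[
\cO_{\ov\Gr^\gamma}[-1]\to R\theta_*\cL^{(1,-1)}\to\cO_{\ov\Gr^{2\om}}.
\]
Tensor it with $\cL^\ell$ and shift by $\langle\rho,2\om\rangle=\langle\rho,\gamma\rangle+1$. By \eqref{same} and the projection formula, its terms become those of the first sequence. The outer terms are perverse, so the triangle is a short exact sequence of perverse sheaves.

Grothendieck--Serre duality commutes with $R\theta_*$. By our formulas for the canonical sheaves, it takes $\cP_{\la,a}$ to $\cP_{\la,-a-h}$, and $\cP_{i,a}\star\cP_{i,b}$ to $\cP_{i,-a-h}\star\cP_{i,-b-h}$. So the dual of the first sequence for $-\ell-h$ is the second sequence for $\ell$.
\end{proof}

\begin{thebibliography}{CSVW}

\bibitem[CW]{CW} S.~Cautis, H.~Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. 32 (2019), 709--778.

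\bibitem[CL]{CL} V.~Chari, S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem[CSVW]{CSVW} V.~Chari, P.~Shereen, R.~Venkatesh, J.~Wand, \emph{A Steinberg type decomposition theorem for higher level Demazure modules}, J. Algebra 455 (2016), 314--346.

\bibitem[CV]{CV} V.~Chari, R.~Venkatesh, \emph{Demazure modules, fusion products and Q-systems}, Comm. Math. Phys. 333 (2015), 799--830.

\bibitem[Dum]{Dum} I.~Dumanski, \emph{A geometric approach to Feigin--Loktev fusion product and cluster relations in coherent Satake category}, arXiv:2308.05268.

\bibitem[DF]{DF} I.~Dumanski, E.~Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, arXiv:1912.07988.

\bibitem[DFF]{DFF} I.~Dumanski, E.~Feigin, M.~Finkelberg, \emph{Beilinson--Drinfeld Schubert varieties and global Demazure modules}, Forum Math. Sigma 9 (2021); arXiv:2003.12930.

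\bibitem[FF]{FF} B.~Feigin, E.~Feigin, \emph{Schubert varieties and the fusion products}, arXiv:math/0305437.

\bibitem[FeLo]{FeLo} B.~Feigin, S.~Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem[FoLi1]{FoLi1} G.~Fourier, P.~Littelmann, \emph{Tensor product structure of affine Demazure modules and limit constructions}, Nagoya Math. J. 182 (2006), 171--198.

\bibitem[FoLi2]{FoLi2} G.~Fourier, P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593.

\bibitem[KhM]{KhM} A.~Khoroshkin, Ie.~Makedonskyi, \emph{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem[KoM]{KoM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kum]{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

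\bibitem[LLM]{LLM} V.~Lakshmibai, P.~Littelmann, P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002), 293--318.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nao1]{Nao1} K.~Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. 229 (2012), 875--934.

\bibitem[Nao2]{Nao2} K.~Naoi, \emph{Demazure modules and graded limits of minimal affinizations}, Represent. Theory 17 (2013), 524--556; numbering as in arXiv:1210.0175.

\bibitem[Nao3]{Nao3} K.~Naoi, \emph{Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture}, Adv. Math. 231 (2012), 1546--1571.

\bibitem[Rav]{Rav} B.~Ravinder, \emph{Generalized Demazure modules and fusion products}, J. Algebra 476 (2017), 186--215.

\bibitem[Ven]{Ven} R.~Venkatesh, \emph{Fusion product structure of Demazure modules}, arXiv:1311.2224.

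\bibitem[VV]{VV} R.~Venkatesh, S.~Viswanath, \emph{A note on the fusion product decomposition of Demazure modules}, arXiv:2102.01334.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017, 59--154.

\end{thebibliography}

\end{document}
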